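# Embedding Stein Banach manifolds into their model spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zerhusen embedded pseudoconvex open subsets of a Banach space with an unconditional basis into another such space. We prove an embedding theorem for abstract manifolds modelled on any separable Banach space $X$, under hypotheses that are also necessary. The ambient space depends only on $X$. It can be taken to be $X$ itself for the infinite-dimensional $L^p$ spaces (including $p=1$), $C(K)$ spaces and Schatten classes. The theorem covers all pseudoconvex Riemann domains over spaces with the bounded approximation property. We also characterize the embeddable domains in every separable Banach space, and show that $\ell^q$-valued domination over $\ell^p$ is possible exactly when $p/q$ is an integer.

## 1. Introduction

Banach spaces are complex, and $X$ is always nonzero and separable. It has the *bounded approximation property* (BAP) if some sequence of finite rank operators converges pointwise to the identity.

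An *$X$-manifold* is a nonempty, Hausdorff, second countable complex manifold modelled on $X$. A *closed direct embedding* is a biholomorphism onto a closed direct (split) submanifold. A map $F$ *dominates* a real function $u$ if $\|F\|\ge u$.

A *Riemann domain* over $X$ is an $X$-manifold $M$ with a locally biholomorphic map $\theta:M\to X$. It is *pseudoconvex* if $\theta^{-1}(X')$ is Stein or empty for each finite-dimensional subspace $X'$.

### Previous results

The following are the best results known to me. This account and the references are from memory.

* Lempert [L] proved that, if $X$ has an unconditional basis, every locally bounded function on a pseudoconvex open $\Omega\subset X$ is dominated by a holomorphic map into some Banach space. Hence $\Omega$ has a closed direct embedding into some separable space.
* Zerhusen [Z], the source paper, showed that this space can be chosen with an unconditional basis. It can be chosen to be an $L^p$ space if $X$ is one and $1<p<\infty$.
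* Patyi proved holomorphic domination on convex open sets in separable spaces [P1]. He proved plurisubharmonic and holomorphic domination on pseudoconvex open sets in spaces with a Schauder basis [P2, P3], which implies the BAP case. These results do not control the target, except that a separable target can be placed in $C[0,1]$.
* Patyi [P4] characterized axiomatically the closed direct submanifolds of separable Banach spaces, again without prescribing the ambient space.

### New results

A *gauge* on $M$ is a locally bounded function of the form
$$w=\sup_\alpha |g_\alpha|^{1/m_\alpha},\qquad g_\alpha\in\mathcal O(M),\quad m_\alpha\in\mathbb N .$$
Positive constants are gauges, as are positive multiples and finite maxima of gauges.

**Definition.** An $X$-manifold $M$ is *Stein* if it satisfies the following two conditions.

**(S1) Separation and coordinates.** There are holomorphic maps $\pi_1,\pi_2,\ldots:M\to X$ that separate points, such that at each point some $\pi_i$ is locally biholomorphic. Each point has a neighbourhood on which every $\pi_i$ is bounded, with a bound that may depend on $i$.

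**(S2) Convexity.** There are a holomorphic map $\Phi$ from $M$ to a Banach space $E$, a gauge $w$, and a continuous function $v$ with $1\le v\le w$, such that every sequence along which $v$ is bounded and $\Phi$ converges has a convergent subsequence.

**Theorem A.** *For every $X$ there is a separable Banach space $Y$ with the following property. For every Stein $X$-manifold $M$ and every locally bounded $u:M\to\mathbb R$, there is a closed direct embedding $F:M\to Y$ with $\|F\|\ge u$. Moreover:*

**(a)** *One can take $Y=X$ if $X$ has the BAP, $X\cong X\oplus X$, and there is a continuous $2$-homogeneous polynomial $Q:X\to X$ with $\inf_{\|x\|=1}\|Q(x)\|>0$. For $1\le p,q<\infty$, this covers:*

* *all infinite-dimensional separable $L^p$ and $C(K)$ spaces, and $c_0$;*
* *the Schatten classes $S_p$ and the compact operators on $\ell^2$;*
* *$\ell^p(\ell^q)$ and $L^p([0,1];L^q[0,1])$;*
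* *all finite direct sums of these spaces.*

**(b)** *If $X$ has an unconditional basis, $Y$ can be chosen with one. If $X$ is also reflexive, or superreflexive, $Y$ can be given that property as well.*

**(c)** *If $X$ is reflexive, $Y$ can be chosen reflexive.*

**Theorem B.** *The following are Stein:*

1. *every $X$-manifold that is a closed direct submanifold of a Banach space or of a Stein manifold;*
2. *every domain of existence in $X$;*
3. *every pseudoconvex Riemann domain over $X$, and in particular every nonempty pseudoconvex open subset of $X$, provided $X$ has the BAP.*

*For a domain $\Omega$ in an arbitrary separable $X$, the following are equivalent:*

* *$\Omega$ is the domain of existence of a holomorphic function;*
* *$\Omega$ has a closed direct embedding into a Banach space;*
* *every locally bounded function on $\Omega$ is dominated by a holomorphic map into a Banach space.*

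**Theorem C.** *Let $1\le p,q<\infty$ and let $M$ be any Stein $\ell^p$-manifold. Every locally bounded function on $M$ is dominated by a holomorphic map $M\to\ell^q$ if and only if $p/q$ is an integer.*

Theorems A and B contain both main theorems of [Z] for infinite-dimensional $X$. They and Theorem C go beyond the results listed above in four ways.

* **Manifolds replace open sets.** For example, every pseudoconvex Riemann domain over $\ell^2$, even with infinitely many sheets, is a closed submanifold of $\ell^2$. So is every $\ell^2$-manifold that has a closed direct embedding into any Banach space.
* **The ambient space in (a) is optimal.** For these $X$, a Stein $X$-manifold has a closed direct embedding into $Z$ *if and only if* $Z$ contains a complemented copy of $X$. Necessity follows by taking a tangent space. The cases $L^1[0,1]$ and $S_p$ with $p\ne2$, and part (c), are new even for open sets.
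* **The characterization of domains needs no approximation property.** It shows that embedding all pseudoconvex domains of a separable space is equivalent to solving the Levi problem there. I do not solve that problem for spaces without the BAP.
* **The possible targets $\ell^q$ are determined exactly** for manifolds modelled on $\ell^p$.

Some hypothesis is needed in (a). The Gowers–Maurey space has a basis and is isomorphic to no proper subspace of itself. A closed embedding of its unit ball into the space would therefore be open, hence onto, and its inverse would contradict Liouville's theorem.

**Method and credit.** The main tool is Proposition 2, a holomorphic substitute for a partition of unity. Its tree argument is a form of Lempert's nested ball argument. High tensor powers of tails appear in [L, Z], and domination without Runge approximation appears in [P1]. Here we take weighted geometric means along the tree, and then replace all vector factors but one by scalar factors. The remaining factor comes from the model space, and this is what controls the target.

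## 2. Collapsing norms

A countable family $(G_s)$ of nonnegative functions on a first countable space is *null* if $G_{s_n}(x_n)\to0$ whenever the $s_n$ are distinct and $(x_n)$ converges. To verify this, it suffices to find in each such sequence a subsequence along which the limit is $0$. A null family has the following property:

$(*)$ For every $\varepsilon>0$, each point has a neighbourhood on which $G_s<\varepsilon$ for all but finitely many $s$.

Otherwise we could choose distinct $s_n$ and points $x_n\to x$ with $G_{s_n}(x_n)\ge\varepsilon$.

A sequence of norms $(N_n)$ on a Banach space $E$ is *collapsing* if:

* $N_n\le\|\cdot\|$, and $N_n\to0$ pointwise;
* for some $D$ independent of $n$, each set $\{N_n<1\}$ is a finite union of sets of $\|\cdot\|$-diameter at most $D$.

Every separable $E$ has such a sequence. Take increasing finite-dimensional subspaces $E_n$ with dense union, and put
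$$N_n(x)=\max\{\operatorname{dist}(x,E_n),\ \|x\|/n\}.\tag{1}$$
If finite rank operators $T_n$ converge pointwise to the identity, another example is
$$N_n(x)=\max\{\|x-T_nx\|/\kappa,\ \|x\|/n\},\qquad \kappa=1+\sup_n\|T_n\|.\tag{2}$$
In both cases $\{N_n<1\}$ is bounded and lies within a fixed distance of a finite-dimensional subspace. It therefore lies within that distance of a compact set, which gives $D$.

**Lemma 1.** *Let $(N_n)$ be collapsing on $E$ and let $0<\delta\le1$. There are a cover $(C_k)_{k\ge1}$ of $E$ by sets of diameter at most $D\delta$ and a null family $(\psi_k)$ on $E$ with $\psi_k\ge1$ on $C_k$. Each $\psi_k$ is either the constant $1$ or one of the norms $N_n/\delta$. In particular, $\psi_k(y)\le(1+\|y\|)/\delta$.*

*Proof.* Put $O_0=\emptyset$ and $O_n=\{N_n<\delta\}$. The sets $O_{n+1}\setminus O_n$, $n\ge0$, cover $E$. Split each into finitely many pieces, possibly empty, of diameter at most $D\delta$. Attach to these pieces the function $1$ if $n=0$, and $N_n/\delta$ otherwise.

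Enumerate all the pieces. Along any sequence of distinct pieces, $n\to\infty$. Nullity follows from $N_n(y')\le N_n(y)+\|y'-y\|$. ∎

A Banach space $W$ is *adapted to $X$* if there are a collapsing sequence $(N_n)$ on $X$ and a constant $C\ge1$ with the following property. For each $n$, and infinitely many $m\in\mathbb N$, there is a holomorphic $P:X\to W$ with
$$N_n(x)^m\le\|P(x)\|\le (CN_n(x))^m\qquad(x\in X).\tag{3}$$
This property is invariant under isomorphisms of $W$.

## 3. The localization theorem

**Proposition 2.** *Let $M$ be a Stein $X$-manifold, $\mathcal U$ an open cover of $M$, and $W$ a space adapted to $X$. There is a cover $(A_\nu)_{\nu\ge1}$ of $M$ by subsets of members of $\mathcal U$ with the following property. For any numbers $b_\nu\ge1$, there are holomorphic maps $f_\nu:M\to W$ such that:*

1. *$\|f_\nu\|\ge b_\nu$ on $A_\nu$;*
2. *each point has a neighbourhood on which $\|f_\nu\|\le1/b_\nu$ for all but finitely many $\nu$.*

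*Proof.* **Step 0: normalization.** Cover $M$ by open sets $O_1,O_2,\ldots$ on each of which every $\pi_i$ is bounded. After rescaling the $\pi_i$, we may assume
$$\|\pi_i\|\le2^{-i}\quad\text{on }O_1\cup\dots\cup O_i.\tag{4}$$
Then $\Pi=(\pi_i):M\to\ell^1(X)$ is holomorphic and injective. Replace $\Phi$ by $(\Phi,\Pi)$, and $E$ by the closed span of the range of this map. Condition (S2) persists. Now $E$ is separable, $\Phi$ is injective, and $\|\pi_i\|\le\|\Phi\|$ pointwise. Put $\lambda=1+\|\Phi\|$.

**Step 1: a tree with no infinite branch.** Fix a collapsing sequence on $E$. For each $j\ge1$, Lemma 1 with $\delta=2^{-j}$ gives sets $C^j_k$ and functions $\psi^j_k$. For a word $s=(k_0,\dots,k_l)$ of positive integers, put
$$A_s=\{x\in M:\ k_0\le v(x)\le k_0+1,\quad \Phi(x)\in C^j_{k_j}\text{ for }1\le j\le l\}.$$
Write $w=\sup_\alpha|g_\alpha|^{1/m_\alpha}$. Call $s$ *good* if $A_s\neq\emptyset$ and:

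* (G1) $A_s$ lies in a member of $\mathcal U$;
* (G2) for some $\alpha$, we have $|g_\alpha|^{1/m_\alpha}\ge k_0/2$ on $A_s$;
* (G3) for some $i$ and $\Lambda$, we have $\|\Phi(x)-\Phi(y)\|\le\Lambda\|\pi_i(x)-\pi_i(y)\|$ for all $x,y\in A_s$.

*Claim. If the initial segments $s_l=(k_0,\dots,k_l)$ of an infinite word all have $A_{s_l}\ne\emptyset$, then one of them is good.*

Choose $x_l\in A_{s_l}$. The sets $\Phi(A_{s_l})$ decrease and their diameters tend to $0$. So $\Phi(x_l)$ converges to a limit independent of the choices. Also, $v(x_l)$ is bounded. By (S2) and the injectivity of $\Phi$, the sequence $x_l$ converges to a point $x$ independent of the choices. Consequently every neighbourhood of $x$ contains some $A_{s_l}$.

Conditions (G1)–(G3) hold on a small neighbourhood of $x$. For (G2), use $w(x)\ge v(x)\ge k_0$. For (G3), take $\pi_i$ locally biholomorphic at $x$; the holomorphic map $\Phi\circ\pi_i^{-1}$ is Lipschitz near $\pi_i(x)$. This proves the claim.

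Let $S$ be the set of good words with no good proper initial segment. Each point of $M$ lies in all the sets $A_{s_l}$ of some infinite word. By the claim, $(A_s)_{s\in S}$ covers $M$. We also have:

$(**)$ Every sequence of distinct words in $S$ has a subsequence along which, for some fixed $j\ge0$, the entry $k_j$ exists and strictly increases.

Indeed, otherwise only finitely many entries occur in each position. The initial segments of the given words then form an infinite, finitely branching tree. By König's lemma it has an infinite branch. Every word $s$ on this branch is a proper initial segment of a member of $S$. So $A_s\ne\emptyset$ and $s$ is not good, contradicting the claim.

**Step 2: geometric means.** For $s=(k_0,\dots,k_l)\in S$, fix $\alpha$ as in (G2) and define the continuous function
$$G_s=\frac2{k_0}\,|g_\alpha|^{1/m_\alpha}\prod_{j=1}^l(\psi^j_{k_j}\circ\Phi)^{2^{-j}}.$$
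We have $\psi^j_k\circ\Phi\le2^j\lambda$ and $\sum_{j\ge1} j2^{-j}=2$. So every subproduct of the product over $j$ is at most $4\lambda$. Hence
$$G_s\le \frac{8w\lambda}{k_0},\qquad G_s\le8w\lambda\,(\psi^j_{k_j}\circ\Phi)^{2^{-j}}\quad(1\le j\le l).$$
The function $w\lambda$ is locally bounded, and $(\psi^j_k)_k$ is null for each $j$. By $(**)$, the family $(G_s)_{s\in S}$ is null.

**Step 3: passing to scalar factors.** Fix $s=(k_0,\dots,k_l)\in S$, and take $\pi=\pi_i$ and $\Lambda$ from (G3). Use the collapsing sequence on $X$ for which (3) holds, with its constant $D$. Choose $\delta\in(0,1]$ with $\Lambda D\delta\le2^{-l-1}$. Lemma 1 gives a cover $(C_k)$ of $X$ and an associated null family, which we call $(\chi_k)$. Put
$$A_{s,k}=A_s\cap\pi^{-1}(C_k),$$
and discard the empty sets. By (G3), $\operatorname{diam}\Phi(A_{s,k})\le2^{-l-1}$.

Choose $a\in A_{s,k}$. For $1\le j\le l$, define $\xi_j$ as follows. If $\psi^j_{k_j}\equiv1$, let $\xi_j\equiv1$. Otherwise use Hahn–Banach to choose a linear functional $\xi_j$ on $E$ with
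$$|\xi_j|\le\psi^j_{k_j},\qquad \xi_j(\Phi(a))=\psi^j_{k_j}(\Phi(a))\ge1.$$
Its norm is at most $2^j\le2^l$. In either case $|\xi_j\circ\Phi|\ge1/2$ on $A_{s,k}$. Therefore
$$H_{s,k}=\frac4{k_0}\,|g_\alpha|^{1/m_\alpha}\prod_{j=1}^l|\xi_j\circ\Phi|^{2^{-j}}$$
satisfies $H_{s,k}\ge1$ on $A_{s,k}$ and $H_{s,k}\le2G_s$ on $M$. With $\beta=2^lm_\alpha$, we have
$$H_{s,k}^{\beta}=|h_{s,k}|\quad\text{for some }h_{s,k}\in\mathcal O(M).$$

Choose $\gamma\in\mathbb N$ with $\delta^{-1/\gamma}\le2$. Note that $\pi,\beta,\gamma$ and the family $(\chi_k)$ depend only on $s$. Define
$$\Gamma_{s,k}=H_{s,k}\,(\chi_k\circ\pi)^{1/(\beta\gamma)}.$$
Then $\Gamma_{s,k}\ge1$ on $A_{s,k}$. Since $\chi_k\circ\pi\le\lambda/\delta$,
$$\Gamma_{s,k}\le2G_s\,(\chi_k\circ\pi)^{1/(\beta\gamma)}\le4\lambda G_s.\tag{5}$$

The family $(\Gamma_{s,k})$ is null. Indeed, any sequence of distinct pairs $(s,k)$ has a subsequence in which either the $s$ are distinct, or $s$ is fixed and the $k$ are distinct. In the first case use the last bound in (5). In the second use the middle one.

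**Step 4: the holomorphic maps.** Let $b_{s,k}\ge1$ be given. By (3), there are $m$ with $2^m\ge b_{s,k}$ and a holomorphic $P:X\to W$ with
$$\chi_k^m\le\|P\|\le(C\chi_k)^m.$$
If $\chi_k\equiv1$, take for $P$ a constant unit vector. Put $\mu=\beta\gamma m$ and
$$f_{s,k}=2^\mu\,h_{s,k}^{\gamma m}\cdot(P\circ\pi).$$
Then
$$(2\Gamma_{s,k})^\mu\le\|f_{s,k}\|\le(2C\,\Gamma_{s,k})^\mu.$$
Thus $\|f_{s,k}\|\ge b_{s,k}$ on $A_{s,k}$. Wherever $\Gamma_{s,k}<1/(4C)$, we have $\|f_{s,k}\|\le2^{-\mu}\le1/b_{s,k}$. So $(*)$ gives conclusion 2.

Finally, enumerate the pairs $(s,k)$. If there are only finitely many, add empty sets and zero maps. ∎

## 4. Proof of Theorem A

**Proposition 3.** *Let $W$ be adapted to $X$. Suppose there are bounded operators $J_\nu:X\oplus W\to Y$ and $R_\nu:Y\to X\oplus W$, $\nu\ge1$, with $R_\nu J_\nu=I$ and $R_\nu J_{\nu'}=0$ for $\nu\ne\nu'$. Then $Y$ has the embedding property in Theorem A. In particular, this holds for $Y=\ell^2(X\oplus W)$.*

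*Proof.* Give $X\oplus W$ the maximum norm, and rescale the operators so that $\|R_\nu\|\le1$. Normalize the $\pi_i$ as in (4).

Cover $M$ by open sets $U$ on which $u$ is bounded and which have the form
$$U=(\pi_i|_O)^{-1}(B).$$
Here $B$ is an open ball, and $\pi_i$ maps the open set $O$ biholomorphically onto a neighbourhood of $\overline B$. Apply Proposition 2 to this cover, with
$$b_\nu=\max\Big\{\nu,\ 2^\nu\|J_\nu\|,\ \sup_{A_\nu}u\Big\}.$$
Define
$$F=\sum_{\nu\ge1}J_\nu\big(\pi_\nu/\|J_\nu\|,\ f_\nu\big).$$
Near any point, the $\nu$th term has norm at most $2^{-\nu}$ for all large $\nu$. So $F$ is holomorphic, and $R_\nu F=(\pi_\nu/\|J_\nu\|,f_\nu)$. This has two consequences:

* $\|F\|\ge b_\nu$ on $A_\nu$. In particular, $\|F\|\ge u$.
* $\pi_i=L_i\circ F$ for bounded operators $L_i:Y\to X$. In particular, $F$ is injective.

Suppose $F(x_n)$ converges. Since $b_\nu\ge\nu$, the points $x_n$ lie in finitely many $A_\nu$. A subsequence therefore lies in one set $U=(\pi_i|_O)^{-1}(B)$. Along it, $\pi_i(x_n)=L_iF(x_n)$ converges in $\overline B\subset\pi_i(O)$, so $x_n$ converges. It follows that $F(M)$ is closed and that $F$ is a homeomorphism onto $F(M)$.

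Finally, suppose $\pi_i$ is biholomorphic on $O\ni x$. Then $dF(x)\,d\pi_i(x)^{-1}$ is a right inverse of $L_i$, so $Y\cong X\oplus\ker L_i$. In this splitting, the relatively open subset $F(O)$ of $F(M)$ is the graph of a holomorphic map $\pi_i(O)\to\ker L_i$. Hence $F$ is a closed direct embedding. ∎

It remains to find suitable adapted spaces.

**General $X$.** Use the norms (1), each of which is equivalent to the original norm. The Banach–Mazur theorem gives linear isometries $\iota_n:(X,N_n)\to C[0,1]$. The polynomials $P(x)=(\iota_nx)^m$ satisfy (3) with $C=1$. So $C[0,1]$ is adapted, and Proposition 3 applies.

**Part (c).** Let $X$ be reflexive and fix $n$. The set
$$\Sigma_n=\{2^{-m}(\iota_nx)^m:\ m\ge1,\ N_n(x)\le1\}$$
is relatively weakly compact in $C[0,1]$. Indeed, any sequence in it has a subsequence of one of two kinds. Either $m\to\infty$, and the subsequence tends to $0$ in norm. Or $m$ is fixed and the vectors $x$ converge weakly. Then the functions converge boundedly and pointwise to a continuous function, hence weakly.

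The Davis–Figiel–Johnson–Pełczyński theorem [DFJP] states that a relatively weakly compact set lies in the image of the unit ball of a reflexive space under a bounded injective operator. Let $j_n:W_n\to C[0,1]$ be such an operator for $\Sigma_n$. By polarization,
$$P(x)=\|j_n\|\,j_n^{-1}\big((\iota_nx)^m\big)$$
is an $m$-homogeneous polynomial. It satisfies
$$N_n(x)^m\le\|P(x)\|\le\|j_n\|\,2^mN_n(x)^m.$$
So $P$ is continuous, and (3) holds with $C=4$ for all large $m$.

Let $W$ be the closed span of the ranges of all these polynomials in $(\bigoplus_n W_n)_{\ell^2}$. It is separable, reflexive and adapted. Take $Y=\ell^2(X\oplus W)$.

For (a) and (b) we use the following observation.

**Lemma 4.** *Let $X$ have the BAP and let $C\ge1$. Suppose that for infinitely many $m$ there is a continuous polynomial $P_m:X\to V$ with $\|x\|^m\le\|P_m(x)\|\le C^m\|x\|^m$. Then $V\oplus V$ is adapted to $X$.*

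*Proof.* Use the norms (2), the maximum norm on $V\oplus V$, and
$$P(x)=\big(P_m((x-T_nx)/\kappa),\ P_m(x/n)\big).\qquad∎$$

**Part (a).** Rescale $Q$ so that $\|x\|^2\le\|Q(x)\|\le C\|x\|^2$. Its $k$th iterate satisfies the hypothesis of Lemma 4 with $m=2^k$. So $W=X\oplus X$ is adapted.

Since $X\cong(X\oplus W)\oplus X$, there are operators $J:X\oplus W\to X$, $R:X\to X\oplus W$ and $T,T':X\to X$ with
$$RJ=I,\qquad T'T=I,\qquad RT=0,\qquad T'J=0.$$
Proposition 3 applies with $Y=X$, $J_\nu=T^\nu J$ and $R_\nu=R(T')^\nu$.

The listed spaces are well known to have the BAP and to be isomorphic to their squares. For $C(K)$, the latter follows from the classification of Milutin and Bessaga–Pełczyński. The polynomial $Q$ is obtained as follows.

* On $C(K)$ and $c_0$, take $Q(x)=x^2$.
* On $\ell^p$, $L^p[0,1]$, $S_p$ and the compact operators, take $Q(x)=x\otimes x$. It has norm $\|x\|^2$ in an isometric copy of the same space. Every infinite-dimensional separable $L^p$ space is isomorphic to $\ell^p$ or $L^p[0,1]$.
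* On the mixed norm spaces, take $Q(x)\big((s,s'),(t,t')\big)=x(s,t)x(s',t')$.
* On finite direct sums, define $Q$ componentwise.

**Part (b).** Renorm $X$ so that $\|\sum x_ie_i\|$ is a monotone function of the moduli $|x_i|$. For a Banach space $Z$, let $X(Z)$ consist of the sequences $(z_i)$ in $Z$ for which $\sum\|z_i\|e_i$ converges. Its norm is the norm of that sum. Define
$$V_1=X,\quad V_{m+1}=X(V_m),\qquad P_1(x)=x,\quad P_{m+1}(x)=(x_iP_m(x))_i .$$
Then $\|P_m(x)\|=\|x\|^m$, and the coordinate vectors form a $1$-unconditional basis of $V_m$. Put $V=(\bigoplus_m V_m)_{\ell^2}$. By Lemma 4 and Proposition 3 we may take $Y=\ell^2(X\oplus V\oplus V)$, which has an unconditional basis.

If $X$ is reflexive, the standard duality $X(Z)^*=X^*(Z^*)$ shows that every $V_m$ is reflexive. Hence so is $Y$.

If $X$ is superreflexive, its lattice norm can be chosen $r$-convex and $s$-concave with both constants $1$, for some $1<r\le2\le s<\infty$. Conversely, every such lattice is superreflexive [LT, §§1.d, 1.f]. Both inequalities pass with constant $1$ to each $V_m$ and to $V$: apply them first to the inner norm and then to the outer norm. So $V$ and $Y$ are superreflexive. This completes the proof of Theorem A. ∎

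## 5. Proof of Theorem B

### Submanifolds

Let the $X$-manifold $M$ be a closed direct submanifold of a Banach space $E$. Condition (S2) holds with $\Phi$ the inclusion and $v=w=1$.

Each tangent space is a complemented copy of $X$. So near each point, some bounded operator $E\to X$ restricts to a chart of $M$. Countably many such operators suffice. Add countably many rank one operators separating the points of the separable closed span of $M$. This gives (S1).

The case of a submanifold of a Stein manifold reduces to this one by Theorem A. This proves assertion 1.

### Notation and classical facts

Let $\theta:M\to X$ be a Riemann domain. Write $B(x,r)$ for the connected open neighbourhood of $x$ that $\theta$ maps homeomorphically onto the open ball of radius $r$ about $\theta x$, when it exists. Let $d(x)$ be the largest such $r\le1$. The function $d$ is continuous, and
$$B\big(y,\ r-\|\theta y-\theta x\|\big)\subset B(x,r)\qquad\text{for }y\in B(x,r).\tag{6}$$

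We use the following published results.

**(F1)** $M$ is pseudoconvex if and only if $-\log d$ is plurisubharmonic. See [M, S].

**(F2)** A connected pseudoconvex Riemann domain over a Banach space with a Schauder basis is the domain of existence of a holomorphic function. This is due to Gruman–Kiselman and Hervier; see [S].

**(F3)** A separable space with the BAP is isomorphic to a complemented subspace of a space with a Schauder basis. This is due to Pełczyński and Johnson–Rosenthal–Zippin.

**(F4)** A domain in a separable Banach space is a domain of existence if it is an increasing union of a sequence of open sets whose holomorphic hulls each have positive distance from the boundary [M, §11].

**(F5)** A finite-dimensional Stein manifold embeds properly in some $\mathbb C^N$. Holomorphic functions on its closed submanifolds extend to it. If $\varphi$ is a continuous plurisubharmonic function on it, then holomorphic functions on $\{\varphi<1\}$ can be approximated, uniformly on compact sets, by global ones. See [H].

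For a holomorphic map $h$ from $M$ to a Banach space, let $D_mh(x)$ be the $m$-homogeneous Taylor term at $x$ in the chart $\theta$. Each map $x\mapsto D_mh(x)(e)$, $e\in X$, is holomorphic. If $\|h\|\le K$ on $B(a,2r)$, Cauchy's estimates give
$$\|D_mh(x)\|\le Kr^{-m}\qquad(x\in B(a,r)).\tag{7}$$
By (7) and Hahn–Banach, both $\sup_{m\ge1}\|D_mh\|^{1/m}$ and $\sup_{m\ge0}\|D_mh\|^{1/(m+1)}$ are gauges.

### Domains of existence

Suppose each component of $M$ is the domain of existence of the restriction of $f\in\mathcal O(M)$. The radius of uniform convergence of the Taylor series of $f$ at $x$ cannot exceed the boundary distance of $x$. By the Cauchy–Hadamard formula,
$$w_0:=\max\Big\{1,\ \sup_{m\ge1}\|D_mf\|^{1/m}\Big\}\ge\frac1d.\tag{8}$$

For a domain of existence $\Omega\subset X$, let $\Phi$ and all the $\pi_i$ be the inclusion, and take $v=1/d$ and $w=w_0$. Then (S1) and (S2) hold. This proves assertion 2.

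We can now prove the three-way equivalence. A domain of existence embeds, by assertion 2 and Theorem A. An embeddable domain admits domination, by assertion 1 and Theorem A. Finally, suppose a holomorphic $F$ dominates $1/d$. By Hahn–Banach, the holomorphic hull of $\{\|F\|<n\}$ lies in
$$\{\|F\|\le n\}\subset\{d\ge1/n\}.$$
So the domain is a domain of existence by (F4).

### Pseudoconvex Riemann domains

By (F3), choose $X'$ such that $X\oplus X'$ has an infinite Schauder basis, and give this sum the maximum norm. The Riemann domain $M\times X'$ has $d(x,x')=d(x)$, so it is pseudoconvex by (F1). It contains $M$ as a closed direct submanifold. By assertion 1, we may therefore assume that $X$ itself has a basis.

Let $T_n$ be the basis projections and $K=\sup_n\|T_n\|\ge1$. Put $X_n=T_nX$ and $M_n=\theta^{-1}(X_n)$. Each $M_n$ is a finite-dimensional Stein manifold or is empty.

The next lemma uses the extension method of Gruman and Kiselman. We give the proof because we need one cover that works for all functions.

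**Lemma 5.** *There is a countable open cover $(B_i)$ of $M$ such that, for every $k$, every $g\in\mathcal O(M_k)$ has a holomorphic extension to $M$ that is bounded on each $B_i$.*

*Proof.* The function
$$\varphi_n(x)=\|\theta x-T_n\theta x\|/d(x)$$
is continuous, and it is plurisubharmonic because its logarithm is. On $\{\varphi_n<1\}$, let $\tau_n(x)$ be the point of $B(x,d(x))$ over $T_n\theta x$. By (6), $\tau_n$ is locally the composition of $T_n\theta$ with a fixed local inverse of $\theta$. So it is a holomorphic retraction onto $M_n$.

*One extension step.* Let $g_n\in\mathcal O(M_n)$, and let $L_n$ be a compact subset of $M_{n+1}\cap\{\varphi_n<1\}$. Extend $g_n$ to $\tilde g\in\mathcal O(M_{n+1})$. Let $z$ be the $(n+1)$st coordinate of $\theta$, which is a defining function for $M_n$ in $M_{n+1}$. The function
$$(g_n\circ\tau_n-\tilde g)/z$$
is holomorphic on $M_{n+1}\cap\{\varphi_n<1\}$. By (F5), approximate it on $L_n$ by $b\in\mathcal O(M_{n+1})$, and put $g_{n+1}=\tilde g+zb$. For a close enough approximation,
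$$g_{n+1}|_{M_n}=g_n,\qquad |g_{n+1}-g_n\circ\tau_n|\le2^{-n}\ \text{ on }L_n.\tag{9}$$

*The cover.* Cover $M$ by countably many balls $B_i=B(a_i,d_i/(10K))$, where $d_i=d(a_i)$. Put
$$\Delta_i=\{y\in B(a_i,d_i):\ \|\theta y-\theta a_i\|\le d_i/5\}.$$
Choose $n_i\ge i$ such that $\|T_n\theta a_i-\theta a_i\|\le d_i/10$ for $n\ge n_i$. Then $T_n\theta(B_i)\subset\theta(\Delta_i)$ for these $n$.

For $y\in\Delta_i$, (6) gives $d(y)\ge4d_i/5$ and $\Delta_i\subset B(y,4d_i/5)$. If also $T_n\theta y\in\theta(\Delta_i)$, it follows that $\varphi_n(y)\le1/2$ and $\tau_n(y)\in\Delta_i$. Apply this to $y=x$ and to $y=\tau_{n+1}x$, where $x\in B_i$ and $n\ge n_i$. We obtain
$$\tau_nx\in\Delta_i\cap M_n,\qquad \varphi_n(\tau_{n+1}x)\le\tfrac12,\qquad \tau_n\tau_{n+1}x=\tau_nx.$$

Each $\Delta_i\cap M_n$ is compact. Hence the finite union
$$L_n=\bigcup_{i:\ n_i\le n}\overline{\tau_{n+1}(B_i)}$$
is a compact subset of $M_{n+1}\cap\{\varphi_n<1\}$.

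*The limit.* Start with $g_k=g$ and construct the $g_n$ by (9). For $n\ge\max(k,n_i)$, the function $g_n\circ\tau_n$ is bounded on $B_i$, and there
$$|g_{n+1}\circ\tau_{n+1}-g_n\circ\tau_n|\le2^{-n}.$$
Thus $\lim_n g_n\circ\tau_n$ is the required extension. ∎

Embed each nonempty $M_k$ properly in a Euclidean space, and extend the components of these embeddings by Lemma 5. List all the extensions as $h_1,h_2,\ldots$. Rescale them so that $|h_j|\le2^{-j}$ on $B_1\cup\dots\cup B_j$. Then $h=(h_j):M\to\ell^1$ is holomorphic and injective on each $M_k$. Moreover,
$$\{x\in M_k:\ \|h(x)\|\le R\}\ \text{ is compact for all }k,R.\tag{10}$$

**Verification of (S1).** Consider the scalar functions $x\mapsto D_mh_j(x)(e)$, with $m\ge0$, $j\ge1$, and $e$ in a countable dense subset of $X$. By (7), each point has a neighbourhood on which each of them is bounded.

Together with $\theta$, they separate points. Otherwise $h$ would have the same Taylor series at two distinct points of one fibre of $\theta$. It would then agree at corresponding points of two disjoint balls. Since $\bigcup X_k$ is dense, this contradicts injectivity on some $M_k$.

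Multiply these scalar functions by a fixed nonzero vector of $X$, and add $\theta$ to the list. This gives (S1).

**Verification of (S2).** Let $r(x)$ be the largest $r\in(0,d(x)]$ such that $\|h\|\le1/r$ on $B(x,r)$. By (6),
$$r(y)\ge r(x)-\|\theta y-\theta x\|\qquad(y\in B(x,r(x))).$$
For $y$ near $x$ the roles of $x$ and $y$ can be exchanged, so $r$ is continuous. Put $\Phi=\theta$ and $v=1/r\ge1$.

By (F2), there is a gauge $w_0$ satisfying (8). Define the gauge
$$w=2\max\Big\{w_0,\ \sup_{m\ge0}\|D_mh\|^{1/(m+1)}\Big\}.$$
Then $1/w(x)\le d(x)$. On $B(x,1/w(x))$, the Taylor expansion gives
$$\|h\|\le\sum_{m\ge0}(w(x)/2)^{m+1}w(x)^{-m}=w(x).$$
Hence $v\le w$.

Now suppose $r(x_n)\ge\rho>0$ and $\theta x_n\to a$. Choose $k$ and $b\in X_k$ with $\|b-a\|<\rho/4$. For large $n$ we have $\|\theta x_n-b\|<\rho/3$. Let $y_n\in B(x_n,\rho)$ be the point over $b$. Then $y_n\in M_k$ and $\|h(y_n)\|\le1/\rho$.

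The fibre over $b$ is closed and discrete. By (10), a subsequence of $(y_n)$ is constant, say equal to $y$. Along this subsequence, $x_n\in B(y,2\rho/3)$ by (6). So it converges to the point of that ball over $a$. This proves (S2) and completes Theorem B. ∎

## 6. Proof of Theorem C

**Sufficiency.** Suppose $p=kq$ with $k\in\mathbb N$. By Theorem A(a), some holomorphic $F=(F_i):M\to\ell^p$ dominates $\max(1,u)$. The map $f=(F_i^k):M\to\ell^q$ is holomorphic, and $\|f\|_q=\|F\|_p^k\ge u$.

**Necessity.** The argument borrows from the Fabian–Zizler variational proof of Pitt's theorem, and from the Aron–Globevnik averaging over roots of unity. We use two standard facts.

The first is Stegall's variational principle, in the following form (see [Ph, §5]). Let $E$ have the Radon–Nikodým property, as $\ell^p$ does for $1\le p<\infty$. Let $\varphi:E\to(-\infty,\infty]$ be lower semicontinuous and not identically $\infty$, with $\varphi(x)\ge\|x\|$. Then $\varphi+\operatorname{Re}\xi$ attains its minimum for some $\xi\in E^*$.

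The second concerns a bounded sequence $(z_n)$ in $\ell^r$, $1\le r<\infty$, that tends to $0$ coordinatewise. For each fixed $b\in\ell^r$,
$$\|b+z_n\|_r^r=\|b\|_r^r+\|z_n\|_r^r+o(1).\tag{11}$$
This is clear for finitely supported $b$ and follows in general by approximation.

Assume $\ell^q$-valued domination is always possible on $M$. By Theorem A(a), regard $M$ as a closed direct submanifold of $\ell^p$. Choose a holomorphic $f:M\to\ell^q$ with
$$\|f(x)\|_q^q\ge\|x\|_p^p+\|x\|_p.$$
Apply Stegall's principle to $\|f(x)\|_q^q-\|x\|_p^p$, extended by $+\infty$ off $M$. For some $\xi\in(\ell^p)^*$, the function
$$\|f(x)\|_q^q-\|x\|_p^p+\operatorname{Re}\xi(x)\tag{12}$$
attains its minimum on $M$, at a point $a$.

Choose a local parametrization $\sigma$ of $M$ with $\sigma(0)=a$. After rescaling, we may assume that $\sigma$ and $f\circ\sigma$ are defined and bounded on the unit ball of $\ell^p$, and that $\|\sigma(e)-a\|\ge c\|e\|$ there, with $c>0$. Write the Taylor expansions as
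$$\sigma(e)-a=\sum_{k\ge1}\sigma_k(e),\qquad f(\sigma(e))-f(a)=\sum_{k\ge1}P_k(e).$$
For some $K$, we have $\|\sigma_k\|,\|P_k\|\le K$ for all $k$.

Fewer than $N$ homogeneous polynomials of positive degree on $\mathbb C^N$ always have a common nonzero root. So we can choose unit vectors $e_n\in\ell^p$, with finite and pairwise disjoint supports, such that for every $k\le n$:

* the first $n$ coordinates of $\sigma_k(e_n)$ and of $P_k(e_n)$ vanish;
* $\xi(\sigma_k(e_n))=0$.

Fix $0<t<1/2$, and put
$$y_n=\sigma(te_n)-a,\qquad z_n=f(\sigma(te_n))-f(a).$$
Both sequences are bounded and tend to $0$ coordinatewise, and $\xi(y_n)\to0$. The minimality of (12) at $a$, together with (11), gives
$$\liminf_n\|z_n\|_q^q\ge\liminf_n\|y_n\|_p^p\ge(ct)^p.\tag{13}$$

We next show that $P_k(e_n)\to0$ in norm whenever $kq<p$. This is a case of Pełczyński's polynomial version of Pitt's theorem. If it fails, (11) lets us choose $\varepsilon>0$ and $n_1<n_2<\cdots$ such that
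$$\Big\|\sum_{i=1}^NP_k(e_{n_i})\Big\|_q^q\ge N\varepsilon\qquad\text{for all }N.$$
The sum inside the norm is the average of $P_k(\sum_{i\le N}\omega_ie_{n_i})$ over all choices of $k$th roots of unity $\omega_i$. Its norm is therefore at most $KN^{k/p}$. Since $k/p<1/q$, this is a contradiction for large $N$.

Let $m=\lceil p/q\rceil$. The Taylor terms of $z_n$ of degree less than $m$ tend to $0$, so
$$\limsup_n\|z_n\|_q\le K\sum_{k\ge m}t^k\le2Kt^m.$$
By (13), $(ct)^p\le(2K)^qt^{mq}$ for all $0<t<1/2$. Letting $t\to0$ gives $mq\le p$. Hence $p/q=m$ is an integer. ∎

## References

* [DFJP] W. Davis, T. Figiel, W. Johnson, A. Pełczyński, *Factoring weakly compact operators*, J. Funct. Anal. 17 (1974).
* [H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, North-Holland.
* [L] L. Lempert, *Plurisubharmonic domination*, J. Amer. Math. Soc. 17 (2004).
* [LT] J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces II*, Springer, 1979.
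* [M] J. Mujica, *Complex Analysis in Banach Spaces*, North-Holland, 1986.
* [P1] I. Patyi, *On holomorphic domination, I*, Bull. Sci. Math. (2011).
* [P2] I. Patyi, *Plurisubharmonic domination in Banach spaces*, Adv. Math. (2011).
* [P3] I. Patyi, *On holomorphic domination, II*, C. R. Math. Acad. Sci. Paris (2015).
* [P4] I. Patyi, *On complex Banach manifolds similar to Stein manifolds*, C. R. Math. Acad. Sci. Paris (2011).
* [Ph] R. Phelps, *Convex Functions, Monotone Operators and Differentiability*, Lecture Notes in Math. 1364.
* [S] M. Schottenloher, *The Levi problem for domains spread over locally convex spaces with a finite dimensional Schauder decomposition*, Ann. Inst. Fourier 26 (1976).
* [Z] A. Zerhusen, *An embedding theorem for pseudoconvex domains in Banach spaces*, arXiv, November 2005.
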